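# Heavy scalars and the cutoff deform the exact Brout-Englert-Higgs potential at most logarithmically in spontaneously broken SO(2)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lynn and Starkman argued, first at one loop and then order by order, that Ward-Takahashi identities collect every contribution of order $\Lambda^2$ or $M_{\rm Heavy}^2$ into the pseudo-Goldstone mass-squared $m_3^2$, which vanishes in Goldstone mode. Those arguments do not bound what is left over. We bound it non-perturbatively, with explicit constants, for the lattice SO(2) Gell-Mann-Lévy model coupled to a family of heavy SO(2)-charged scalars with arbitrary mass scales.

Let $v$ be the Goldstone-mode vacuum expectation value and $\lambda$ the bare quartic coupling. At every $\lambda$, every cutoff and every heavy mass, the Brout-Englert-Higgs mass-squared, defined as an averaged curvature of the exact effective potential, is at most $8\lambda v^2$. The exact potential differs from $\frac{\lambda}{4}(H^2-v^2)^2$ by an error that involves the high scales only through $\lambda\ln(\Lambda^2/\lambda v^2)$ and $\lambda\ln(\Lambda^2/M_{\rm Heavy}^2)$. When these are small, the mass-squared is $2\lambda v^2[1+o(1)]$. The proof rests on an exact random-walk identity that compares two values of the symmetry-breaking source. Singlet scalars and fermions are not covered by these bounds.

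---

The naturalness problem concerns whether a scalar can stay light when it interacts with much heavier degrees of freedom [1]. Lynn and Starkman [2] studied it in the SO(2) Gell-Mann-Lévy (GML) model, extended by a heavy singlet scalar or a Majorana neutrino. At one loop they found that the Ward-Takahashi identities (WTI) put all relevant operators into $m_3^2$. The Goldstone-mode potential is then a Mexican hat, up to operators that they set aside. They asserted the same for general heavy SO(2) representations, and later gave all-orders arguments, partly with Stora [3].

That reasoning leaves a quantitative question open. The mass WTI, $m_h^2=m_3^2+2\lambda_R\langle H\rangle^2$, defines a renormalized coupling $\lambda_R$ but does not limit its size. Nor does it limit the discarded operators. Decoupling theorems [4] address this one order at a time, and the lattice bounds on the Brout-Englert-Higgs (BEH) mass in [5] rely on approximations or numerical work. In this letter we prove inequalities for the full functional integral.

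The closest published rigorous results concern models without a heavy sector. In four dimensions, at weak coupling, they treat the symmetric side of the transition [6] and the one-component model at its critical point [7]. Mean-field bounds on the magnetization, of the type (5) below, go back to Fröhlich and Sokal (see [8]) and to Aizenman, Barsky and Fernández [9]. We use the random-walk representation of Symanzik and of Brydges, Fröhlich and Spencer [10], and our estimate (15) follows the Fröhlich-Sokal treatment of walks in an external field. To our knowledge, the two-source identity (19), its use in (6), and the propagator bound (8), which survives the Goldstone limit, are new.

We set the lattice spacing $1/\Lambda$ to one. Sites lie in $\mathbb T_L^4\times K$, where $L$ is even and $K$ is a product of cycles of even length, with $n$ points in all. A cycle of length two has a double bond, and $n=1$ is allowed. Each site carries an SO(2) doublet $\phi_x=(\sigma_x,\pi_x)$, with Euclidean action

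$$
S=\frac12\sum_{\rm bonds}J_{xy}|\phi_x-\phi_y|^2+\sum_x\Big[\frac{\mu^2}{2}|\phi_x|^2+\frac g4|\phi_x|^4-j\sigma_x\Big],\qquad g=n\lambda,\quad j=\frac{\epsilon}{\sqrt n}. \tag{1}
$$

Here $\lambda>0$, $J=1$ in the four physical directions, and $J=J_\alpha>0$ is arbitrary on the $\alpha$-th cycle.

The constant mode on $K$ is the GML field $\Phi=(H,\pi_3)=n^{-1/2}\sum_K\phi$. It has quartic coupling $\lambda$ (called $\lambda_\phi^2$ in [2]) and explicit breaking term $\epsilon H$. The other Fourier modes $k$ on $K$ are the heavy doublets. Their bare masses-squared exceed that of $\Phi$ by $M_k^2=\sum_\alpha4J_\alpha\sin^2(k_\alpha/2)$.

For $n=2$ there is one heavy field $\chi$, with a $\chi\to-\chi$ symmetry and an arbitrary mass $M$. The potential is

$$
\frac{\mu^2}{2}|\Phi|^2+\frac{\mu^2+M^2}{2}|\chi|^2+\frac\lambda4\big(|\Phi|^2+|\chi|^2\big)^2+\lambda(\Phi\cdot\chi)^2-\epsilon H. \tag{2}
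$$

This is the charged analogue of the scalar example in [2]. Its $\chi$ loop produces the same relevant terms, $\lambda\Lambda^2$ and $\lambda M^2\ln(\Lambda^2/M^2)$. A product of two-point cycles gives several independent heavy scales, and a long cycle gives a Kaluza-Klein tower.

Let $W(\epsilon)=\lim_{L\to\infty}L^{-4}\ln Z$. By the Lee-Yang theorem for two-component $\phi^4$ ferromagnets [11], $W$ is analytic for $\epsilon>0$. Hence $\bar H=W'(\epsilon)$ is continuous and increasing, and is the limit of the finite-volume $\langle H\rangle$. **Goldstone mode** means $v\equiv\bar H(0^+)>0$. The exact effective potential is the Legendre transform of $W$, and the WTI, rederived below, reads

$$
V_{\rm Eff}'(\bar H)=\epsilon=\bar H\,m_3^2\qquad(\bar H>v),
$$

where $m_3^2$ is the exact inverse $\pi_3$ propagator at zero momentum.

All dependence of our estimates on the high scales enters through a one-loop **bubble**,

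$$
\mathcal B(\kappa)=\sum_k\int_{[-\pi,\pi]^4}\frac{d^4p}{(2\pi)^4}\,f_\kappa(\hat p^2+M_k^2),\qquad
f_\kappa(E)=\begin{cases}2/(\kappa E),&E\le\kappa,\\ 1/E^2,&E>\kappa,\end{cases} \tag{3}
$$

with $\hat p^2=\sum_\nu4\sin^2(p_\nu/2)$ and $M_0=0$. For $\kappa\le\Lambda^2$, a mode below the cutoff contributes $(16\pi^2)^{-1}\ln[\Lambda^2/\max(\kappa,M_k^2)]+O(1)$. A mode above the cutoff contributes at most $\Lambda^4/M_k^4$. We call a number $\zeta\in(0,1)$ **admissible** if

$$
2\lambda\,\mathcal B(\zeta\lambda v^2)\le\zeta,\qquad\text{and then set}\quad \xi=\sqrt{\zeta\ln(e/\zeta)}. \tag{4}
$$

Note that $\zeta\le\xi^2\le\xi<1$. To leading-logarithmic accuracy, one may take $\zeta$ to be $\lambda/8\pi^2$ times the sum of the logarithms just listed.

**The main result** has two parts. In Goldstone mode, for all values of the parameters in (1) and all $\bar H>v$,

$$
m_3^2\le\lambda\bar H^2. \tag{5}
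$$

If $\zeta$ is admissible, then also

$$
-7\xi\,\bar H^2\;\le\;\frac{m_3^2}{\lambda}-(\bar H^2-v^2)\;\le\;7\zeta\,v^2. \tag{6}
$$

Put $\eta=\min(1,7\zeta)$, with $\eta=1$ if no $\zeta$ is admissible. Integrating $V_{\rm Eff}'=\bar Hm_3^2$ gives

$$
-\frac74\xi\lambda(\bar H^4-v^4)\le V_{\rm Eff}(\bar H)-V_{\rm Eff}(v)-\frac\lambda4(\bar H^2-v^2)^2\le\frac\eta2\lambda v^2(\bar H^2-v^2), \tag{7}
$$

where only the left inequality needs an admissible $\zeta$. This is the Goldstone-mode potential of [2], with the neglected terms now bounded.

There is a companion result for the connected position-space propagators of $H$ and $\pi_3$. For all $\epsilon,\kappa>0$ and all separations, every infinite-volume limit satisfies

$$
0\le G_{\pi_3}-G_H\le\min\big\{\bar H^2,\ (8\lambda\bar H^2+\kappa)\,\mathcal B(\kappa)\big\}. \tag{8}
$$

The right side stays finite as $\epsilon\to0$. With $\kappa=\lambda\bar H^2$, it says that the splitting between the BEH and Goldstone propagators is at most $\lambda\bar H^2$ times logarithms.

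Besides the Lee-Yang theorem, the proofs use two published results.

* **Ginibre's inequalities** [12]. In (1), allow arbitrary site-dependent masses and take $j\ge0$. If $F$ and $\tilde F$ are real parts of monomials in the fields $\sigma_x\pm i\pi_x$, then $\langle F\rangle\ge0$ and $\langle F\tilde F\rangle\ge\langle F\rangle\langle\tilde F\rangle$.
* **The infrared bound** [13]. The Fourier transform of $\langle\pi_x\pi_y\rangle$ in (1) lies between $0$ and $1/(\hat p^2+M_k^2)$ for $(p,k)\ne0$.

We work at finite $L$ and $j>0$ until the limits are taken explicitly.

We first set up the **walk representation**. For numbers $t_x\ge0$, replace $|\phi_x|^2$ by $|\phi_x|^2+2t_x$ in the on-site terms of (1). Up to a constant, this shifts $\mu^2$ by $2gt_x$. Call the resulting partition function $Z_t$, and define

$$
u_t(x)=\langle\sigma_x\rangle_t,\qquad G_t(x,y)=\langle\pi_x\pi_y\rangle_t,\qquad C_t(x,y)=\langle\sigma_x\sigma_y\rangle_t-u_t(x)u_t(y),
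$$

$$
N_t(x,y)=\langle\sigma_x\sigma_y+\pi_x\pi_y\rangle_t,\qquad B_t(x,y)=\langle\sigma_x\sigma_y-\pi_x\pi_y\rangle_t,\qquad z_t(\tilde t)=Z_{t+\tilde t}/Z_t.
$$

We omit the subscript when $t=0$. All sites are then equivalent, so $u$ is a constant and $gu^2=\lambda\langle H\rangle^2$.

By Ginibre's inequalities, $C_t\ge0$, and $u_t$, $N_t$, $B_t$ are non-negative, decreasing in $t$ and increasing in $j$. Moreover

$$
\partial_{t_x}\ln Z_t=-\mu^2-2gt_x-g\langle|\phi_x|^2\rangle_t,\qquad\text{so}\qquad\partial_{t_x}\partial_{t_y}\ln Z_t\ge-2g\delta_{xy}.
$$

Integrating the second inequality gives

$$
z_t(\tilde t)\ge z(\tilde t)\,e^{-2g\,t\cdot\tilde t}. \tag{9}
$$

Let $\int_xd\omega$ denote integration over the duration $T_\omega\in(0,\infty)$ and over the continuous-time random walk that starts at $x$ and jumps at rates $J$. Its end point is $y_\omega$. As a subscript or argument, $\omega$ stands for the times that the path spends at each site. Since $J$ is symmetric and all sites are equivalent, the two ends of the path may be exchanged in the integral of any translation-invariant functional. We call this **reversal**.

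Primes will denote the same model with a source $j'\ge j$. Set

$$
D_t(x)=\langle|\phi_x|^2\rangle_t'-\langle|\phi_x|^2\rangle_t\ge0.
$$

For any polynomial $F$ and either component $a\in\{\sigma,\pi\}$, we claim that

$$
\langle\phi^a_xF\rangle_t=\int_xd\omega\,z'_t(\omega)\Big[\Big\langle\frac{\partial F}{\partial\phi^a_{y_\omega}}+j\delta^{a\sigma}F\Big\rangle_{t+\omega}+gD_{t+\omega}(y_\omega)\,\langle\phi^a_{y_\omega}F\rangle_{t+\omega}\Big]. \tag{10}
$$

To prove this, let $\Delta$ be the generator of the walk, acting on $x$. Integration by parts in $\phi_x^a$ gives

$$
(\Delta+\partial_{t_x})\,Z_t\langle\phi_x^aF\rangle_t=-Z_t\big\langle\partial F/\partial\phi^a_x+j\delta^{a\sigma}F\big\rangle_t.
$$

Replacing the prefactor $Z_t$ by $Z_t'$ adds one term, because $\partial_{t_x}\ln(Z'_t/Z_t)=-gD_t(x)$. The operator $\Delta+\partial_{t_x}$ generates the walk together with its occupation times, so Dynkin's formula yields (10). The boundary term at time $s\to\infty$ vanishes because $z'_t\le\exp[|\mu^2|s-gs^2/(nL^4)]$, while the moments are bounded uniformly in $t$.

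For $j'=j$, equation (10) is the representation of [10]. The choices $F=\pi_y$, $F=1$ and $F=\sigma_y$ give

$$
G_t(x,y)=\int_xd\omega\,z_t(\omega)\,\delta_{y_\omega,y},\qquad u_t(x)=j\int_xd\omega\,z_t(\omega),\qquad B_t(x,y)=j\int_xd\omega\,z_t(\omega)\,u_{t+\omega}(y). \tag{11}
$$

The first two imply the WTI, $\sum_yG(x,y)=u/j\equiv1/m^2$, where $m^2$ is the finite-volume $m_3^2$. The third implies $B_t(x,y)\le u_t(x)u_t(y)$. Hence

$$
0\le G_t(x,y)-C_t(x,y)=u_t(x)u_t(y)-B_t(x,y)\le G_t(x,y). \tag{12}
$$

Since $D\ge0$, we have $z_t'\le z_t$ and therefore $G_t'\le G_t$. Using $\langle|\phi_x|^2\rangle_t=B_t(x,x)+2G_t(x,x)$, we obtain

$$
0\le D_t(x)\le B'_t(x,x)-B_t(x,x)\le u'^2. \tag{13}
$$

By (11), $P_x=m^2z(\omega)\,d\omega$ is a **probability law** on paths from $x$. Write $r_t(y)=u_t(y)/u\le1$. An initial segment $\omega$ of a $P_x$-path occurs with weight $z(\omega)\,r_\omega(y_\omega)$ relative to the free walk. Given that segment, the rest of the path has law $jz_\omega(\tilde\omega)\,d\tilde\omega/u_\omega(y_\omega)$. Using $r\le1$ and (11) in these two formulas, we find

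$$
E[\text{time spent at }w]\le G(x,w),\qquad E[\text{remaining duration}\mid\text{initial segment}]\le1/m^2. \tag{14}
$$

Next we bound the **depletion** caused by $t$. Let $(Gt)(y)=\sum_wG(y,w)t_w$. Then

$$
1-r_t(y)\le2g\,(Gt)(y),\qquad B(x,y)-B_t(x,y)\le2gu^2\big[(Gt)(x)+(Gt)(y)\big]. \tag{15}
$$

For the first bound, (9) and (11) give $r_t(y)\ge E_y[1-2g\,t\cdot\omega]$, and we apply (14). For the second, write $B_t(x,y)=j^2\int_xd\omega\int_yd\tilde\omega\,z_t(\omega+\tilde\omega)$ and use (9). In the term containing $t\cdot\omega$, the $\tilde\omega$ integral gives $u_\omega(y)\le u$, and (14) applies again. The term containing $t\cdot\tilde\omega$ is symmetric.

The depletion will be averaged over paths, and the average is controlled by the bubble. Fix $\kappa>0$. Let $b$ be the supremum of $\sum_w\ell(w)G(w,y)$ over all $x$, $y$ and all functions with $0\le\ell\le G(x,\cdot)$ and $\sum_w\ell(w)\le1/\kappa$. Then

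$$
\limsup_{L\to\infty}b\le\mathcal B(\kappa)/n. \tag{16}
$$

To see this, split $G=G^<+G^>$ in momentum space, according to whether $\hat p^2+M_k^2$ is at most $\kappa$ or exceeds it. Put $I_1=\max|G^<|$ and $I_2=\sum_wG^>(w,y)^2$. Since $\sum\ell^2\le\sum_w\ell(w)G(x,w)\le b$, the Cauchy-Schwarz inequality gives

$$
b\le I_1/\kappa+\sqrt{bI_2}\le I_1/\kappa+(b+I_2)/2.
$$

Thus $b\le2I_1/\kappa+I_2$, and the infrared bound gives (16). The zero mode adds only $1/(nL^4m^2)$ to $I_1$, which vanishes as $L\to\infty$ at fixed $\epsilon$.

We can now prove the **propagator bound** (8). By (11) and (12),

$$
G(x,y)-C(x,y)=u\,E_x[u-u_\omega(y)].
$$

Applying (15) to the whole path would give a bound that diverges as $m\to0$. We therefore cut the path at an independent exponential time of rate $\kappa$, and treat its late part differently.

Let $t$ be the occupation times up to the cut, or up to the end of the path if that comes first. By (14), $\ell=E[t]$ is allowed in the definition of $b$. So by (15) the early part contributes $uE[u-u_t(y)]\le2gu^2b$.

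Suppose the path survives to the cut and is then at $w$. The conditional expectation of the further decrease of $u_t(y)$ is

$$
R=u_t(y)-B_t(w,y)/u_t(w).
$$

Clearly $R\le u$. Also, by (12), the identity $2G_t=N_t-B_t$, the inequality $N_t\le N$, and (15),

$$
u\,r_t(w)R\le G_t(w,y)\le G(w,y)+gu^2\big[(Gt)(w)+(Gt)(y)\big].
$$

We combine the two bounds as $R\le u[1-r_t(x)r_t(w)]+r_t(x)r_t(w)R$. Writing $1-r_t(x)r_t(w)=[1-r_t(x)]+r_t(x)[1-r_t(w)]$ and using (15) once more gives

$$
uR\le2gu^2(Gt)(x)+3gu^2\,r_t(x)(Gt)(w)+gu^2(Gt)(y)+G(w,y). \tag{17}
$$

We take expectations on the event of survival. Those of $(Gt)(x)$ and $(Gt)(y)$ are at most $b$. That of $G(w,y)$ equals $\kappa\sum_w\ell(w)G(w,y)\le\kappa b$.

For the remaining term, the surviving segment has law $\kappa e^{-\kappa T_\omega}z(\omega)\,r_\omega(y_\omega)\,d\omega$. After multiplication by $r_\omega(x)$, this is symmetric in the two ends. Reversal therefore replaces $(Gt)(w)$ by $(Gt)(x)$, and the expectation of $r_t(x)(Gt)(w)$ is again at most $b$. Adding the early and late parts,

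$$
G(x,y)-C(x,y)=u^2-B(x,y)\le(8gu^2+\kappa)\,b. \tag{18}
$$

The propagators of $\Phi$ are $1/n$ times sums of $n^2$ such terms. So (12), (16), (18) and $B\ge0$ prove (8).

We turn to the effective potential. Taking $F=1$ in (10), with $j'>j$, gives

$$
u_t(x)=\int_xd\omega\,z'_t(\omega)\big[j+gD_{t+\omega}(y_\omega)\,u_{t+\omega}(y_\omega)\big].
$$

Set $t=0$, multiply by $m'^2/u$, and use reversal. The result is an **exact identity for the pseudo-Goldstone mass**,

$$
m'^2-m^2=g\,E'_x\big[D_\omega(x)\,r_\omega(x)\big]. \tag{19}
$$

The bare mass has cancelled, together with all the corrections of order $\Lambda^2$ and $M_k^2$ that accompany it.

From now on we send $L\to\infty$ and then $j\to0$, at fixed $j'$. In this limit $gu^2\to\lambda v^2$, $gu'^2\to\lambda\bar H^2$ and $m'^2\to m_3^2$. In Goldstone mode, also $m^2=j/u\to0$. Equations (13) and (19) immediately give (5).

For the **upper bound** in (6), take $\kappa=\zeta\lambda v^2$, so that $2gb\le\zeta$ in the limit. If $m_3^2\le\kappa$, there is nothing to prove. If $m_3^2>\kappa$, then (14) and $G'\le G$ show that the expected occupation time of a $P'_x$-path is allowed in the definition of $b$. Hence

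$$
E'_x[(G\omega)(x)]\le b. \tag{20}
$$

Now use (13) and $r\le1$ in (19), followed by (15), (18) and (20):

$$
\frac{m'^2-m^2}{g}\le u'^2-E'_x[B_\omega(x,x)]\le u'^2-u^2+(12gu^2+\kappa)\,b.
$$

In the limit $\kappa\le gu^2$, so the last term is at most $\frac{13}{2}\zeta u^2$. This proves the upper bound.

For the **lower bound**, assume first that $m_3^2>\kappa$. Take $F=\phi^a_x$ in (10), sum over $a$, and subtract the result from $N_t'(x,x)=2G_t'(x,x)+B_t'(x,x)$. The terms $2G'_t(x,x)$ cancel, leaving

$$
D_t(x)=B'_t(x,x)-\int_xd\omega\,z'_t(\omega)\big[j\,u_{t+\omega}(x)+gD_{t+\omega}(y_\omega)\,N_{t+\omega}(y_\omega,x)\big].
$$

We have $u_{t+\omega}(x)\le u$ and $N_{t+\omega}(y,x)\le N(y,x)\le u^2+2G(y,x)$. In the latter bound write

$$
u^2=u\,u_{t+\omega}(y_\omega)+u^2[1-r_{t+\omega}(y_\omega)].
$$

By the formula preceding (19), the first piece and the $j$ term together integrate to at most $u\,u_t(x)\le u^2$. Using $D\le u'^2$ in the other terms,

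$$
D_t(x)\ge B'_t(x,x)-u^2-2gu'^2\sum_yG'_t(x,y)G(y,x)-gu^2u'^2\int_xd\omega\,z'_t(\omega)\big[1-r_{t+\omega}(y_\omega)\big]. \tag{21}
$$

We average (21) with $t$ equal to the occupation times of a $P'_x$-path. There are three terms to estimate.

* By (11), (15) and (20), $B'(x,x)=u'E'[u'_t(x)]\ge u'^2(1-2gb)$. The second inequality in (15) then gives $E'[B_t'(x,x)]\ge u'^2(1-6gb)$.
* Exchanging the two path integrals gives $E'[G_t'(x,y)]=\int_xd\omega\,z'(\omega)\,\delta_{y_\omega,y}\,u'_\omega(x)/u'\le G'(x,y)$. The sum over $y$ in (21) therefore has average at most $b$.
* In the last integral, the two paths from $x$ join into a single path with a marked time. By reversal, the average of the integral is $E'_x[T_\omega(1-r_\omega(x))]$.

To bound the last expectation, let $q(s)=E'[(T_\omega-s)_+]$. By (14), $q\le-m'^{-2}\,dq/ds$ and $q(0)\le m'^{-2}$, so $q(s)\le m'^{-2}e^{-m'^2s}$. Also $E'[1-r_\omega(x)]\le2gb\le\zeta$. Choosing $m'^2s=\ln(1/\zeta)$,

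$$
E'_x\big[T_\omega(1-r_\omega(x))\big]\le s\zeta+q(s)\le\xi^2/m'^2.
$$

Finally, replacing $D$ by $Dr$, as (19) requires, costs at most $2gb\,u'^2$. The terms proportional to $b$ total $10gb\,u'^2\le5\zeta u'^2$. With $\theta=m_3^2/\lambda\bar H^2$ and $\delta=1-v^2/\bar H^2$, we have shown that

$$
\theta\ge\delta-5\zeta-\xi^2/\theta\qquad\text{whenever }m_3^2>\kappa. \tag{22}
$$

This step used only $2\lambda\mathcal B(\kappa)\le\zeta$ and $m^2\ge0$, so it does not require $v>0$.

If $\theta\ge\xi$, then $m_3^2>\zeta\lambda v^2$, and (22) gives $\theta\ge\delta-5\zeta-\xi$. Smaller values of $\theta$ are handled by continuity. The field equation $j=\mu^2u+g\langle\sigma|\phi|^2\rangle$ and Ginibre's inequality give

$$
m_3^2\ge\mu^2+\lambda\bar H^2. \tag{23}
$$

By (5), $\bar H\to\infty$ as $\epsilon\to\infty$, so $\theta\to1$. This shows, incidentally, that the constant in (5) cannot be lowered.

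If $\theta<\xi$ at some $\epsilon$, then $\theta=\xi$ at some larger source, where (22) gives $\delta\le5\zeta+2\xi$. Since $\delta$ increases with the source, the same bound on $\delta$ holds at $\epsilon$. In both cases $\theta\ge\delta-7\xi$, which completes the proof of (6).

We next read off the **BEH mass**. The curvature $V_{\rm Eff}''$ is the exact inverse $H$ propagator at zero momentum. Its value exactly at $\bar H=v$ is a poor measure of the mass, because massless Goldstone pairs make that propagator infrared singular [11]. We therefore average the curvature over $v<\bar H<(1+s)v$:

$$
m_h^2(s)\equiv\frac{V_{\rm Eff}'((1+s)v)}{sv}=\frac{1+s}{s}\,m_3^2\Big|_{\bar H=(1+s)v}.
$$

Equations (5) and (6) give $m_h^2(s)\le\lambda v^2(1+s)(2+s+\eta/s)$. Choosing $s=\sqrt\eta$,

$$
m_h^2\le2\lambda v^2\,(1+\sqrt\eta)^2\le8\lambda v^2. \tag{24}
$$

This holds **at every coupling, every cutoff and every heavy mass**. When $\zeta$ is small, the choice $s=\sqrt\xi$ in both sides of (6) gives

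$$
m_h^2=2\lambda v^2\big[1+O(\sqrt\xi)\big], \tag{25}
$$

with an absolute implied constant.

These results would be of little use if the exact theory never had $v\ll M_k,\Lambda$. In fact, **the hierarchy is attained**. Choose any target $h_0>0$ and any $\zeta$ with $2\lambda\mathcal B(\zeta\lambda h_0^2)\le\zeta$ and $\xi^2\le1/28$. For small $\lambda$ and fixed $n$, this allows $\Lambda/h_0$ and $M_k/h_0$ to be exponentially large in $1/\lambda$.

Fix $\epsilon=\lambda h_0^3/2$. Then $\bar H$ is continuous in $\mu^2$, because $W$ is jointly convex and is differentiable in $\epsilon$. It tends to zero as $\mu^2\to+\infty$, by (23). It diverges as $\mu^2\to-\infty$, because comparison with the classical minimum gives

$$
\epsilon\bar H\ge W(\epsilon)-W(0)\ge\epsilon\sqrt{-\mu^2/\lambda}-O(\ln|\mu^2|).
$$

So some $\mu^2$ gives $\bar H=h_0$, and there $\theta=1/2$. Equation (22), with $\kappa=\zeta\lambda h_0^2$, yields $\delta\le\frac12+7\xi^2\le\frac34$. The theory at this $\mu^2$ is therefore in Goldstone mode, with $h_0/2\le v\le h_0$.

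The results have three limits.

* The heavy fields are the charged scalars of (1), not the singlet scalar or the neutrino of [2]. A singlet mediates an attraction, so our proof of monotonicity in $t$ fails. Only the bound $G_{\pi_3}-G_H\le\bar H^2$ carries over, by applying $B\ge0$ at fixed singlet field. Fermions and gauge fields are not treated.
* The quantity $m_h^2(s)$ is an averaged curvature in the bare field normalization, not a pole mass.
* The scale $v$ is an input, as it is in [2]. We do not claim that $v$ is insensitive to $M_k$ at fixed $\mu^2$.

Within these limits, we have turned the perturbative conclusion of Lynn and Starkman into a theorem with error bounds. Once $v$ is fixed, neither the cutoff nor the heavy masses can raise the averaged BEH mass-squared above $8\lambda v^2$, however strong the coupling. At weak coupling, the deviation of the exact potential from its tree-level Goldstone form is controlled by logarithms of those scales alone.
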